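\documentclass[11pt,reqno]{amsart}

\usepackage{geometry}
\usepackage{amsmath, amsthm, amssymb, hyperref}

\newtheorem{theorem}{Theorem}
\newcommand{\M}{\mathbf{M}}
\newcommand{\dif}{\mathop{}\!\mathrm{d}}
\DeclareMathOperator{\tr}{tr}

\begin{document}

\title[A short proof of the improved Hamilton matrix estimate]
{A short proof of the improved Hamilton matrix estimate for the heat equation}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
In this paper, we give a short proof of the theorem of Qin and Zhang that a
matrix Harnack estimate for the heat equation holds on closed manifolds with
no bound on the gradient of the Ricci curvature. We also remove their volume
assumption and obtain an explicit dependence on the curvature, diameter and
time. The proof reduces to one linear differential inequality for the positive
part of a tensor, integrated against the backward heat kernel.
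\end{abstract}

\maketitle

\section{Introduction}

Throughout, $(\M,g)$ is a closed connected Riemannian manifold of dimension
$n\ge 2$ and diameter $D$. We study positive solutions of
\begin{equation}\label{heat}
\partial_t u=\Delta u .
\end{equation}

In 2024 L. Qin and Q. S. Zhang obtained the following lower bound for the
Hessian of $\ln u$.

\begin{theorem}[{\cite[Theorem 2]{QZ}}]\label{thQZ}
Assume that $|sec|\le K$ and that every unit ball in $\M$ has volume at least
$v_0>0$. There is a constant $\gamma$, depending only on $T,n,K,v_0$ and $D$,
such that every positive solution of \eqref{heat} on $\M\times(0,T)$ satisfies
\begin{equation}\label{QZ}
\nabla_i\nabla_j\ln u+\frac{\gamma}{t}\,g_{ij}\ge 0 .
\end{equation}
\end{theorem}

Inequalities of this kind go back to Li and Yau \cite{LY}, who showed that
$\Delta\ln u+\frac{n}{2t}\ge0$ when $Ric\ge0$. Hamilton \cite{Ha93} proved
\eqref{QZ} with $\gamma=\frac12$ when $sec\ge0$ and $\nabla Ric=0$. On a
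general closed manifold he found a version with a logarithmic error term, which
Li and Zhang \cite{LZ} later eliminated. In both of these general results the
constants depend on $\nabla Ric$. No condition on $\nabla Ric$ is needed for
the complex Hessian on K\"ahler manifolds of nonnegative bisectional curvature,
by Cao and Ni \cite{CN}, or for the trace of \eqref{QZ}, by Zhang \cite{Z21}.

The proof of Theorem \ref{thQZ} in \cite{QZ} is the only one known to us. It
uses injectivity radius and harmonic radius estimates to extend an eigenvector
of $\nabla^2\ln u$ to a vector field. The Hessian is then bounded along this
field by an $L^m$ estimate and a Moser iteration, with the help of the sharp
Li-Yau bound of \cite{Z21}. Our aim is a proof that needs none of these tools.
It gives the following stronger statement.

\begin{theorem}\label{main}
Assume that $|sec|\le K$ for some $K>0$. Then every positive solution of
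\eqref{heat} on $\M\times(0,T)$ satisfies
\begin{equation}\label{mainineq}
\nabla_i\nabla_j\ln u+
\left(\frac{1}{2t}+\frac{C_n\sqrt K D}{t}+C_nK\big(1+\sqrt K D\big)\right)g_{ij}
\ge0,
\end{equation}
where $C_n$ depends only on $n$. In particular, Theorem \ref{thQZ} holds with
\[
\gamma=\tfrac12+C_n\sqrt K D+C_nKT\big(1+\sqrt K D\big).
\]
\end{theorem}

This $\gamma$ does not involve $v_0$, so the manifold is allowed to collapse.
For fixed $D$ and $T$ it tends to the sharp Euclidean value $\frac12$ as
$K\to0$.

Here is the idea. Let $N$ be the positive part of the symmetric tensor
$-\nabla^2\ln u-\frac mt g$, for a suitable constant $m$. This tensor is
globally defined and Lipschitz, and it discards the very negative eigenvalues of
$-\nabla^2\ln u$. Thus no eigenvector has to be chosen or extended. Suppose that
$|N|$ first reaches $1$ at $(x_0,t_0)$. We integrate $|N|^2$ against the backward
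heat kernel with pole at that point. The integral tends to $1$ as $t\to t_0$, so
no iteration is needed to return to a pointwise bound. Before time $t_0$ we have
$|N|\le1$, which allows all the curvature terms to be estimated crudely. The
quadratic term in the equation for the Hessian then keeps the integral small,
and this is a contradiction.

Several ingredients come from earlier work. Integrating the derivatives of
curvature by parts, exploiting the quadratic term, and controlling the negative
eigenvalues through the trace are all ideas used in \cite{QZ}. So is a bound
$|\nabla\ln u|=O(1/t)$; see also \cite{Z21,LZ}. Integrating a squared truncation
against a backward heat kernel is how Ecker and Huisken \cite{EH} prove their
scalar maximum principle. The function $|N|$ is the distance to a convex cone, as
in Hamilton's maximum principle for systems \cite{Ha86}. The related adjoint
method of Evans \cite{Ev} was applied by Goffi and Tralli \cite{GT} to the
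Euclidean matrix estimate, and by Goffi and Pediconi \cite{GP} to gradient and
Laplacian estimates on closed manifolds. The only estimates that we quote are the
classical gradient estimates of Li-Yau and Hamilton, which require just a lower
Ricci bound. They are stated in the appendix.

Finally we fix some notation. Components are taken in orthonormal frames and
repeated indices are summed. For a function $f$ we write $f_i=\nabla_if$ and
$f_{ij}=\nabla_i\nabla_jf$. The curvature convention is
$\nabla_i f_{jk}-\nabla_j f_{ik}=R_{ijkl}f_l$ and $R_{ij}=R_{ikjk}$. Norms and
inner products of tensors are the Hilbert-Schmidt ones. The positive part $S_+$
of a symmetric $2$-tensor $S$ has the same eigenvectors as $S$, with each
eigenvalue $\lambda$ replaced by $\lambda_+=\max\{\lambda,0\}$. The heat kernel
is $G(x,t;y)$, and integrals over $\M$ are taken with respect to the Riemannian
measure. The letter $C$ stands for positive constants that depend \emph{only on
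$n$}, not necessarily the same at each occurrence.

\section{Proof of Theorem \ref{main}}

\begin{proof}
The inequality \eqref{mainineq} is invariant under parabolic rescaling. Replacing
$g$ by $Kg$ and $t$ by $Kt$, we may assume that $K=1$. Then $|Rm|\le C$.

We will find a constant $A=A(n)\ge1$ with the following property: if
$0<\tau\le1$ and $u$ is a smooth positive solution on $\M\times[0,\tau]$, then
\begin{equation}\label{goal}
-\nabla^2\ln u(\cdot,\tau)\le\left(\frac{\frac12+AD}{\tau}+A+1\right)g .
\end{equation}
This suffices. Indeed, given $u$ as in the theorem and $t\in(0,T)$, apply
\eqref{goal} on the time interval $[t-\tau,t]$ and let $\tau$ increase to
$\min\{t,1\}$. Since $1/\min\{t,1\}\le 1+1/t$, we obtain \eqref{mainineq} with
$C_n=A+2$.

The proof of \eqref{goal} takes three steps.

\medskip
{\it Step 1. The equation for the Hessian in divergence form.}

Put $f=\ln u$ and $H=-\nabla^2f$, so that $\partial_tf=\Delta f+|\nabla f|^2$.
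The Ricci identities give
\begin{align*}
\nabla_i\nabla_j|\nabla f|^2
&=2f_{ik}f_{kj}+2f_k\nabla_kf_{ij}+2R_{ikjl}f_kf_l,\\
\nabla_i\nabla_j\Delta f
&=\nabla_i\big(\nabla_kf_{jk}-R_{jl}f_l\big)\\
&=\nabla_k\big(\nabla_kf_{ij}+R_{ikjl}f_l\big)
  +R_{ikjl}f_{kl}-R_{il}f_{jl}-\nabla_i\big(R_{jl}f_l\big).
\end{align*}
Leaving the derivatives of the products unexpanded, we get Hamilton's equation
\cite{Ha93} in the form
\begin{equation}\label{eqH}
(\partial_t-\Delta)H_{ij}
=-2H_{ik}H_{kj}+2f_k\nabla_kH_{ij}+\nabla_kV_{kij}+B_{ij},
\end{equation}
where $V_{kij}=(g_{ik}R_{jl}-R_{ikjl})f_l$ and
$B_{ij}=R_{ikjl}(H_{kl}-2f_kf_l)-R_{il}H_{jl}$. About these two tensors we only
need to know that
\begin{equation}\label{VB}
|V|\le C|\nabla f|,\qquad |B|\le C\big(|H|+|\nabla f|^2\big).
\end{equation}
We also use two first order bounds, which are derived in the appendix: for
$0<t\le\tau$,
\begin{equation}\label{grad}
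|\nabla f|^2\le C\,\frac{D^2+t}{t^2},\qquad
\int_\M|\nabla G(\cdot,t;y)|\le\frac{C}{\sqrt t}.
\end{equation}

Let $A\ge1$ be a number to be fixed in Step 3. No constant $C$ below depends on
it. Set
\[
m=\frac12+A(D+\tau),\qquad b(t)=\frac{\sqrt{m(D+\tau)}}{t}.
\]
Since $m\ge\frac12$ and $m\ge D$, we have $t^2b^2\ge D^2+\tau/2$. Also
$b^2\ge m/t\ge\frac12$ for $0<t\le\tau$. Hence, on $\M\times(0,\tau]$,
\begin{equation}\label{b}
|\nabla f|\le Cb,\qquad \frac mt+1\le3b^2,\qquad \frac{2m^2-m}{t^2}=2Ab^2 .
\end{equation}

Now define
\[
S=H-\frac mt\,g,\qquad N=S_+ .
\]
As for the positive part of a smooth function, $N$ is locally Lipschitz, $|N|^2$
is $C^1$, and
\begin{equation}\label{pos}
\tfrac12\partial_t|N|^2=\langle N,\partial_tS\rangle,\qquad
\tfrac12\nabla_k|N|^2=\langle N,\nabla_kS\rangle,\qquad
\langle\nabla N,\nabla S\rangle\ge|\nabla N|^2\quad\text{a.e.}
\end{equation}
These elementary facts are also checked in the appendix. We will show that
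$|N|<1$ on $\M\times(0,\tau]$ when $A$ is large. At $t=\tau$ this gives
$H\le(\frac m\tau+1)g$, which is \eqref{goal}.

\medskip
{\it Step 2. A linear differential inequality.}

Since $H$ is bounded on $\M\times[0,\tau]$, the tensor $N$ vanishes for small
$t$. Suppose that $|N|\ge1$ somewhere. Then there are a first time
$t_0\in(0,\tau]$ and a point $x_0$ with $|N|(x_0,t_0)=1$, and
\begin{equation}\label{one}
|N|\le1\quad\text{on }\M\times(0,t_0].
\end{equation}
For $0<t<t_0$ let
\[
\rho(x,t)=G(x,t_0-t;x_0),\qquad E(t)=\int_\M|N|^2\rho .
\]
Then $\partial_t\rho=-\Delta\rho$ and $\int_\M\rho=1$. Moreover $E(t)=0$ for
small $t$, and $E(t)\to1$ as $t\to t_0$. Using \eqref{pos} and integrating by
parts twice, we find
\begin{align*}
\frac12E'
&=\int_\M\langle N,\partial_tS\rangle\rho
  +\int_\M\langle N,\nabla_kS\rangle\nabla_k\rho\\
&=\int_\M\langle N,(\partial_t-\Delta)S\rangle\rho
  -\int_\M\langle\nabla N,\nabla S\rangle\rho .
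\end{align*}
By \eqref{eqH} and the inequality in \eqref{pos}, it follows that
\begin{equation}\label{energy}
\begin{aligned}
\frac12E'+\int_\M|\nabla N|^2\rho\le{}&
\underbrace{\int_\M\Big\langle N,\frac m{t^2}g-2H^2\Big\rangle\rho}_{I}
+\underbrace{2\int_\M f_k\langle N,\nabla_kH\rangle\rho}_{II}\\
&+\underbrace{\int_\M N_{ij}(\nabla_kV_{kij})\rho}_{III}
+\underbrace{\int_\M\langle N,B\rangle\rho}_{IV}.
\end{aligned}
\end{equation}

The term $I$ is the good one. Let $\lambda_1,\dots,\lambda_n$ be the eigenvalues
of $H$ at a point. In a basis of eigenvectors, $N$ is diagonal with entries
$(\lambda_i-m/t)_+\in[0,1]$. Only the indices with $\lambda_i>m/t$ contribute to
$I$, and $\tr N\ge|N|^2$. So by \eqref{b},
\[
I\le-\frac{2m^2-m}{t^2}\int_\M(\tr N)\rho\le-2Ab^2E .
\]

We bound the other terms by means of
\[
J=\int_\M\big(|\nabla N|\rho+|\nabla\rho|\big),
\]
using \eqref{VB}, \eqref{b} and \eqref{one}. Since $\nabla H=\nabla S$, we see
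from \eqref{pos} that
$\langle N,\nabla_kH\rangle=\frac12\nabla_k|N|^2=\langle N,\nabla_kN\rangle$
almost everywhere. Therefore $II\le CbJ$. Integration by parts gives
\[
III=-\int_\M V_{kij}\big(\rho\nabla_kN_{ij}+N_{ij}\nabla_k\rho\big)\le CbJ .
\]
For $IV$, note that $\lambda_i\le\frac mt+1\le3b^2$ and
$\sum_i\lambda_i=-\Delta f$. Hence
\[
|H|\le\sum_i|\lambda_i|=2\sum_i(\lambda_i)_+-\sum_i\lambda_i\le6nb^2+\Delta f .
\]
Integrating by parts once more and using $\big|\nabla|N|\big|\le|\nabla N|$, we
get
\[
IV\le Cb^2+C\int_\M|N|\rho\,\Delta f
=Cb^2-C\int_\M\big\langle\nabla(|N|\rho),\nabla f\big\rangle
\le Cb^2+CbJ .
\]

Finally, Young's inequality and the second bound in \eqref{grad} show that
\[
CbJ\le\int_\M|\nabla N|^2\rho+Cb^2+\frac{Cb}{\sqrt{t_0-t}} .
\]
The integral on the right cancels the one on the left of \eqref{energy}, and we
are left with
\begin{equation}\label{ode}
E'+4Ab^2E\le C\left(b^2+\frac{b}{\sqrt{t_0-t}}\right),\qquad 0<t<t_0 .
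\end{equation}

\medskip
{\it Step 3. Integration in time.}

Let $\sigma(t)=\int_t^{t_0}b(s)^2\dif s$, which decreases from $\infty$ to $0$ on
$(0,t_0)$. Because $b$ is decreasing, $\sigma(t)\le b(t)^2(t_0-t)$. Thus
\eqref{ode} implies
\[
\big(e^{-4A\sigma}E\big)'\le Ce^{-4A\sigma}\big(1+\sigma^{-1/2}\big)b^2 .
\]
We integrate over $(0,t_0)$. Since $\dif\sigma=-b^2\dif t$, and $E$ starts at $0$
and tends to $1$, we obtain
\[
1\le C\int_0^\infty e^{-4A\sigma}\big(1+\sigma^{-1/2}\big)\dif\sigma
=C\left(\frac1{4A}+\frac{\sqrt\pi}{2\sqrt A}\right).
\]
As $C$ depends only on $n$, this is false for a large enough $A=A(n)$. With that
choice $|N|<1$ on $\M\times(0,\tau]$, which proves \eqref{goal} and the theorem.
\end{proof}

\section{Appendix}

It remains to verify \eqref{grad} and \eqref{pos}. Both are standard. For the
first we use the following two classical estimates.

\begin{theorem}\label{classical}
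Assume that $Ric\ge-(n-1)g$ on the closed manifold $\M$. Let $u=e^f$ solve
\eqref{heat} on $\M\times(0,\tau]$, where $\tau\le1$.
\begin{itemize}
\item[(a)] {\rm(Li-Yau \cite[Theorem 1.3]{LY}, with $\alpha=2$.)}
We have $|\nabla f|^2-2\partial_tf\le C/t$.
\item[(b)] {\rm(Hamilton \cite[Theorem 1.1]{Ha93}.)}
If $u\le U$ for a constant $U$, then
\[
t|\nabla f|^2\le\big(1+2(n-1)t\big)\ln(U/u).
\]
\end{itemize}
\end{theorem}

\begin{proof}[Proof of \eqref{grad}]
Fix $(x,t)$ and choose $y$ with $u(y,t/2)=U:=\max u(\cdot,t/2)$. Let
$c:[t/2,t]\to\M$ be a minimal geodesic from $y$ to $x$, so that $|c'|\le2D/t$.
By (a),
\[
\frac{\dif}{\dif s}f(c(s),s)
\ge\frac12|\nabla f|^2-|\nabla f||c'|-\frac Ct
\ge-\frac{2D^2}{t^2}-\frac Ct .
\]
Integration gives $\ln(U/u(x,t))\le C+D^2/t$. By the maximum principle $u\le U$
on $\M\times[t/2,t]$. Applying (b) with initial time $t/2$, we get
$\frac t2|\nabla f|^2(x,t)\le n(C+D^2/t)$, which is the first bound.

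For the second, apply (a) to $G=G(\cdot,t;y)$, multiply by $G$ and integrate.
Since $\int_\M G=1$ and $\int_\M\partial_tG=0$, the Cauchy-Schwarz inequality
yields
\[
\left(\int_\M|\nabla G|\right)^2\le\int_\M\frac{|\nabla G|^2}{G}\le\frac Ct .
\qedhere
\]
\end{proof}

The facts in \eqref{pos} express general properties of the projection onto a
closed convex cone; see Moreau \cite{Mo}. Here is a direct argument.

\begin{proof}[Proof of \eqref{pos}]
Write a symmetric matrix as $X=X_+-X_-$, where $X_\pm\ge0$ and
$\langle X_+,X_-\rangle=0$. For two symmetric matrices $X,Y$ we then have
\[
r(X,Y):=\tfrac12|Y_+|^2-\tfrac12|X_+|^2-\langle X_+,Y-X\rangle
=\tfrac12|Y_+-X_+|^2+\langle X_+,Y_-\rangle .
\]
The last term is nonnegative, being the inner product of two positive
semidefinite matrices. Consequently
\begin{equation}\label{firm}
\langle Y_+-X_+,Y-X\rangle=r(X,Y)+r(Y,X)\ge|Y_+-X_+|^2 .
\end{equation}
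It follows that $X\mapsto X_+$ is $1$-Lipschitz, and then that
$0\le r(X,Y)\le|Y-X|^2$. So $\frac12|X_+|^2$ is a $C^1$ function of $X$ with
gradient $X_+$.

In a local orthonormal frame, the matrix of $N$ is the positive part of the
matrix of $S$. Hence $N$ is locally Lipschitz and $|N|^2$ is $C^1$. Choose the
frame so that its covariant derivative vanishes at a given point. At that point
the two identities in \eqref{pos} are the chain rule. If $N(\cdot,t)$ is
differentiable there, as it is almost everywhere, the inequality in \eqref{pos}
follows by applying \eqref{firm} to difference quotients.
\end{proof}

\end{document}
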